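\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tm}{T_{\mathrm{max}}}

\begin{document}
\title{Global Existence and Uniform Boundedness in a Fully Parabolic
Keller--Segel System with Oscillating Signal-dependent Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $u_t=\Delta(u\gamma(v))$, $\tau v_t-\Delta v+v=u$ in a
bounded domain of any dimension. Its classical solutions were known to be global
if $\limsup_{s\to\infty}\gamma(s)<1/\tau$, if
$\liminf_{s\to\infty}\gamma(s)>1/\tau$, or if $\gamma$ lies between two positive
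constants. We remove the threshold $1/\tau$ and prove global existence for every
bounded positive motility. It is even enough that $\gamma$ be bounded on one
sequence of intervals of fixed length going to infinity. Combined with two further
criteria, this shows that blow-up in finite time is impossible unless $\gamma$ is
unbounded and the total variation of $\arctan\gamma$ on $[s,s+1]$ tends to
infinity. In two dimensions the maxima of $\gamma$ would also have to grow at
least doubly exponentially. Under each of our criteria, solutions are uniformly
bounded as soon as $\liminf_{s\to\infty}\gamma(s)>0$.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb{R}^N$, $N\ge1$, be a smooth bounded domain and let
$\tau>0$. The subject of this paper is the chemotaxis problem
\begin{subequations}\label{cp}
\begin{align}
&u_t=\Delta(u\gamma(v)), &&(x,t)\in\Omega\times(0,\infty),\label{cp1}\\
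&\tau v_t-\Delta v+v=u, &&(x,t)\in\Omega\times(0,\infty),\label{cp2}\\
&\nabla(u\gamma(v))\cdot\nu=\nabla v\cdot\nu=0,
 &&(x,t)\in\partial\Omega\times(0,\infty),\\
&(u,v)(x,0)=(u_0,v_0)(x), &&x\in\Omega,
\end{align}
\end{subequations}
for a cell density $u$ and a signal concentration $v$. We always suppose that
\begin{equation}\label{A0}\tag{A0}
\gamma\in C^3((0,\infty)),\qquad \gamma>0\ \text{ in }(0,\infty),
\end{equation}
and that
\begin{equation}\label{ini}
(u_0,v_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega),\qquad
u_0\ge0,\quad u_0\not\equiv0,\quad v_0>0\ \text{ in }\bar\Omega.
\end{equation}

The model goes back to Keller and Segel \cite{KS} and describes cells which adjust
their motility $\gamma(v)$ to the signal level at their own position. The signal
attracts at the levels where $\gamma$ decreases and repels at those where it
increases. A basic question is whether such a mechanism can ever produce a
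singularity in finite time.

When $\tau=0$ it cannot: Jiang and Lauren\c cot proved global existence for
motilities that are bounded at infinity in \cite{JL21}, and for the unbounded ones
in \cite{JL23}. For $\tau>0$, Tao and Winkler \cite{TW} treated convex planar
domains with $\gamma$, $1/\gamma$ and $\gamma'$ bounded. Non-increasing motilities
were studied in \cite{FJ,FS,JLZ} by the comparison method of Fujie and Jiang. To
our knowledge, the most general results so far give global existence in the
following three situations:
\begin{equation}\label{known}
\text{(a) }\ \limsup_{s\to\infty}\gamma(s)<\frac1\tau,\qquad
\text{(b) }\ 0<\inf\gamma\le\sup\gamma<\infty,\qquad
\text{(c) }\ \liminf_{s\to\infty}\gamma(s)>\frac1\tau .
\end{equation}
Cases (a) and (b) are due to Xiao and Jiang \cite[Theorems 1.1 and 1.2]{XJ}, and
case (c) to Jiang and Lauren\c cot \cite[Theorem 1.1]{JL24}. In (b) and (c) the
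solutions are also bounded. These results cover all monotone motilities. Outside
(b), however, they do not allow $\gamma$ to keep crossing the value $1/\tau$, even
if it is bounded. Sun and Jiang \cite{SJ} recently dispensed with this threshold
for non-increasing $\gamma$ in a different system, where the signal is produced
indirectly.

Our first aim is a global existence theory for \eqref{cp} which admits such
oscillations. We consider three alternative conditions. The first two concern only
a sequence of intervals, which may be arbitrarily sparse:
\begin{gather}
\liminf_{s\to\infty}\ \max_{[s,s+\eta]}\gamma<\infty\quad\text{for some }\eta>0,
\tag{H1}\label{H1}\\
\sup_{1\le a<b<\infty}\ (b-a)\Big(\tau\min_{[a,b]}\gamma-1\Big)=\infty.
\tag{H2}\label{H2}
\end{gather}
The third limits only the growth of $\gamma$:
\begin{equation}\tag{H3}\label{H3}
\liminf_{s\to\infty}\frac1s\,\Theta_N\Big(\max_{[1,s]}\gamma\Big)=0,\qquad
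\Theta_N(y):=\begin{cases}1,&N=1,\\ \log\log(e^e+y),&N=2,\\
(1+y)^{(N-2)/2},&N\ge3.\end{cases}
\end{equation}

\begin{theorem}\label{TH1}
Let $N\ge1$ and $\tau>0$. Assume \eqref{A0}, \eqref{ini} and at least one of
\eqref{H1}, \eqref{H2}, \eqref{H3}. Then \eqref{cp} possesses a unique
non-negative classical solution
$(u,v)\in C(\bar\Omega\times[0,\infty);\mathbb{R}^2)\cap
C^{2,1}(\bar\Omega\times(0,\infty);\mathbb{R}^2)$.
\end{theorem}

Cases (a) and (b) of \eqref{known} fall under \eqref{H1}, and case (c) under
\eqref{H2}. The theorem also yields criteria in which $\tau$ does not appear.

\begin{corollary}\label{COR}
Assume \eqref{A0} and \eqref{ini}. For every $\tau>0$, the classical solution of
\eqref{cp} is global in each of the following cases:
\begin{itemize}
\item[(i)] $\limsup_{s\to\infty}\gamma(s)<\infty$;
\item[(ii)] $\displaystyle\liminf_{s\to\infty}\int_s^{s+1}
\frac{|\gamma'(\xi)|}{1+\gamma(\xi)^2}\,d\xi<\infty$;
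\item[(iii)] $N=2$ and $\gamma(s)\le\exp(e^{o(s)})$, or $N\ge3$ and
$\gamma(s)=o(s^{2/(N-2)})$, as $s\to\infty$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (i) is \cite[Theorem 1.1]{XJ} with $1/\tau$ replaced by $\infty$. Condition
(ii) puts no upper or lower bound on $\gamma$. It holds if
$\gamma'\le C(1+\gamma^2)$ near infinity, if $\gamma'\ge-C(1+\gamma^2)$ near
infinity, or if the number of changes of monotonicity of $\gamma$ in $[s,s+1]$
does not tend to infinity. Examples covered in all dimensions, but not by
\eqref{known}, are $\gamma(s)=e^{-s}+\lambda\sin^2s$ with $\tau\lambda\ge1$, and
$\gamma(s)=e^{s\sin s}$.
\end{remark}

\begin{remark}
We have not been able to decide whether \eqref{A0} alone implies global existence
when $N\ge2$. The motilities left open violate \eqref{H1}--\eqref{H3}
simultaneously. In particular, both the height and the frequency of their
oscillations tend to infinity.
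\end{remark}

Our second aim is boundedness. We write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$.

\begin{theorem}\label{TH2}
In addition to the hypotheses of Theorem \ref{TH1}, assume that
$\liminf_{s\to\infty}\gamma(s)>0$. Then
\begin{equation}\label{ubd}
\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)<\infty .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{XJ}, which is used in the proof, and
\cite[Theorem 1.1]{JL24}. It also applies, for instance, to
$\gamma(s)=\frac1{2\tau}+s\sin^2s$. The lower bound cannot simply be omitted, as
$\gamma(s)=e^{-s}$ admits unbounded global solutions \cite{FJ,FS}.
\end{remark}

Let us describe the proof. As in \cite{FJ}, we work with $w=(I-\Delta)^{-1}u$. It
suffices to bound $v$, and we do so in three steps.
\begin{itemize}
\item Step I: $w$ is bounded on finite time intervals under \eqref{A0} alone. The
reason is that a fixed portion of $\Omega$ always carries a moderate signal, hence
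a moderate motility, and this limits the space-time integral of $u\gamma(v)$.
\item Step II: a bound for $w$ implies a bound for $v$. Both $v(x_0,T)$ and
$w(x_0,T)$ are sums over length scales $r$ of the normalized mass of $u$ within
distance $r$ of $x_0$. For $w$ this mass is measured at time $T$, and for $v$ at
time $T-\tau r^2$. The main point is that a layer of bounded motility retains a
fixed fraction of the mass during this delay, however large $\gamma$ is on either
side of the layer. Under \eqref{H1}, each of a sequence of layers below the level
$v(x_0,T)$ then contributes a fixed amount to $w(x_0,T)$. Conditions \eqref{H2}
and \eqref{H3} are handled by shorter arguments.
\item Step III: if $\gamma$ is bounded from below, then the bound for $w$ is
uniform in time.
\end{itemize}

Section 2 collects known facts and some consequences of heat kernel bounds. Steps
I, II and III are carried out in Sections 3, 4 and 5, respectively.

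\section{Preliminaries}
The following local theory is taken from \cite[Theorem 2.1]{XJ}; see also
\cite[Proposition 2.1]{JLZ}.

\begin{theorem}\label{local}
Under \eqref{A0} and \eqref{ini}, problem \eqref{cp} has a unique maximal
non-negative solution in $C(\bar\Omega\times[0,\Tm);\mathbb{R}^2)\cap
C^{2,1}(\bar\Omega\times(0,\Tm);\mathbb{R}^2)$. It satisfies
$\|u(t)\|_1=\|u_0\|_1$ and $v\ge v_*$ for a time-independent constant $v_*>0$. If
$\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(t)\|_\infty=\infty$.
\end{theorem}

Integration of \eqref{cp2} gives $\|v(t)\|_1\le M_1:=\max\{\|u_0\|_1,\|v_0\|_1\}$.
The next criterion is also known, cf.\ \cite[Proposition 2.2]{JL24}.

\begin{lemma}\label{cont}
If $v$ is bounded on $\Omega\times[0,\Tm)$, then $\Tm=\infty$ and \eqref{ubd}
holds.
\end{lemma}
\begin{proof}
Modify $\gamma$ outside $[v_*,\sup v]$ so that it satisfies \eqref{A0} and lies
between two positive constants. For such a motility, \cite[Theorem 1.2]{XJ} states
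that the solution is global and satisfies \eqref{ubd}. By uniqueness it coincides
with $(u,v)$ on $[0,\Tm)$, and Theorem \ref{local} gives the claim.
\end{proof}

It remains to bound $v$. For this purpose we may start from a positive time. We
therefore assume from now on that $u,v\in C^{2,1}(\bar\Omega\times[0,\Tm))$, with
the boundary conditions holding also at $t=0$.

Let $\A=I-\Delta$ with Neumann boundary conditions, and put
\[
S(s)=e^{-s\A},\qquad w=\A^{-1}u=\int_0^\infty S(s)u\,ds,\qquad z=u\gamma(v).
\]
Applying $\A^{-1}$ to \eqref{cp1} gives the key identity of Fujie and Jiang
\cite{FJ},
\begin{equation}\label{key}
w_t+z=\A^{-1}z,
\end{equation}
while \eqref{cp2} gives
\begin{equation}\label{duh}
v(t)=S(t/\tau)v_0+\int_0^{t/\tau}S(s)u(t-\tau s)\,ds .
\end{equation}

The kernel of $S(s)$ is $e^{-s}p_s(x,y)$, where $p_s$ is the Neumann heat kernel.
There is $c_0=c_0(\Omega)\ge1$ such that, for $x,y\in\bar\Omega$,
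\begin{gather}
\frac{e^{-c_0|x-y|^2/s}}{c_0\min\{s,1\}^{N/2}}\le p_s(x,y)\le
\frac{c_0\,e^{-|x-y|^2/(c_0s)}}{\min\{s,1\}^{N/2}},\qquad s>0,\label{gauss}\\
|\nabla_xp_s(x,y)|\le c_0s^{-(N+1)/2}e^{-|x-y|^2/(c_0s)},\qquad 0<s\le1;
\label{gaussd}
\end{gather}
see \cite{CK,GS} for \eqref{gauss} and \cite{EI} for \eqref{gaussd}. From
\eqref{gaussd} and the analyticity of $S$ on $C(\bar\Omega)$ \cite{Lu} we have
\begin{equation}\label{sg}
s^{1/2}\|\nabla S(s)f\|_\infty+s\|\A S(s)f\|_\infty+s^2\|\A^2S(s)f\|_\infty
\le Ce^{-s/2}\|f\|_\infty,\qquad s>0.
\end{equation}
In particular, $S(s)v_0=\int_s^\infty S(s')\A v_0\,ds'$ is bounded in
$W^{1,\infty}(\Omega)$ uniformly in $s$. Also, \eqref{gauss} implies
$\A^{-1}f\ge c\|f\|_1$ for $f\ge0$, with $c=c(\Omega)>0$.

Given $x_0\in\bar\Omega$, we write $D_r=\Omega\cap B(x_0,r)$, and we denote by
$f_D$ the mean of $f$ over a set $D$. Since $\Omega$ is smooth, $|D_r|\ge cr^N$
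for $r\le1$, and there is $r_0\in(0,1]$ such that
\begin{equation}\label{poin}
\int_{D_r}|f-f_{D_r}|\,dx\le Cr\int_{D_r}|\nabla f|\,dx,\qquad 0<r\le r_0 ,
\end{equation}
with constants independent of $x_0$. To measure mass at the length scale
$\sqrt\rho$ we use the resolvent
\[
R_\rho=(\rho^{-1}+\A)^{-1}=\int_0^\infty e^{-s/\rho}S(s)\,ds .
\]

\begin{lemma}\label{res}
Let $0\le f\in C(\bar\Omega)$, $L\ge1$ and $0<s\le\rho\le1$. With $C_L$ depending
only on $L$ and $\Omega$,
\begin{gather}
\int_{D_{L\sqrt\rho}}f\,dx\le C_L\,\rho^{N/2}[S(\rho)f](x_0),\label{r1}\\
[S(s)f](x_0)\le \frac{C_L}{\rho}\Big(\frac\rho s\Big)^{N/2}
\inf_{D_{L\sqrt\rho}}R_\rho f.\label{r2}
\end{gather}
Moreover,
\begin{equation}\label{r3}
\int_0^\infty S(\rho)R_\rho f\,\frac{d\rho}\rho\le\A^{-1}f .
\end{equation}
\end{lemma}
\begin{proof}
The lower bound in \eqref{gauss} gives \eqref{r1}. If $x\in D_{L\sqrt\rho}$, then
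$|x-y|^2\le2|x_0-y|^2+2L^2\rho$. Hence \eqref{gauss} yields
$p_s(x_0,y)\le C_L(\rho/s)^{N/2}p_{s'}(x,y)$ for
$s'\in[2c_0^2\rho,3c_0^2\rho]$. Multiplying by $f(y)$ and integrating in $y$ and
$s'$ proves \eqref{r2}. Finally, the substitution $s=\rho\xi$ in the definition of
$R_\rho$ turns the left-hand side of \eqref{r3} into
\[
\int_0^\infty e^{-\xi}\int_0^\infty S((1+\xi)\rho)f\,d\rho\,d\xi
=\A^{-1}f\int_0^\infty\frac{e^{-\xi}}{1+\xi}\,d\xi\le \A^{-1}f.\qedhere
\]
\end{proof}

\section{An upper bound for $w$ with arbitrary motility}
Only \eqref{A0} is assumed in this section. For $0\le t_1<t_2<\Tm$ with
$t_2-t_1\le1$, set $Z=\int_{t_1}^{t_2}z\,dt\ge0$. By \eqref{key},
\begin{equation}\label{keyZ}
w(t_2)+Z=w(t_1)+\A^{-1}Z .
\end{equation}
The plan of reducing an $L^\infty$-bound to an $L^1$-bound, and of obtaining the
latter from a functional that couples $v$ with an auxiliary function, follows
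\cite{JL24}. There it is carried out under condition (c) of \eqref{known}.

\begin{lemma}\label{LZ}
For each $\delta>0$ there is $C_\delta>0$, independent of $t_1$ and $t_2$, such
that
\[
\|\A^{-1}Z\|_\infty\le\delta\|w(t_1)\|_\infty+C_\delta .
\]
\end{lemma}
\begin{proof}
Let $M\ge6M_1/|\Omega|$, so that $M>v_*$, and let $\beta(s)=(1-s/M)_+^3$. On
$[0,\infty)$ this is a convex $C^2$ function with $-3/M\le\beta'\le0$. Thus
\begin{equation}\label{b0}
0\le\int_\Omega(1-\beta(v))\,dx\le\frac{3M_1}M\le\frac{|\Omega|}2 .
\end{equation}
By \eqref{cp2},
\begin{equation}\label{b1}
\tau\partial_t\beta(v)=\Delta\beta(v)-Q+|\beta'(v)|v,\qquad
Q:=\beta''(v)|\nabla v|^2+|\beta'(v)|u\ge0 .
\end{equation}
Integrating \eqref{b1} and using \eqref{b0}, we find
\begin{equation}\label{b2}
\int_{t_1}^{t_2}\|Q\|_1\,dt\le\frac{3(1+\tau)M_1}{M}.
\end{equation}

Put $\omega=\max_{[t_1,t_2]}\|w\|_\infty$. We differentiate
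$\int_\Omega\beta(v)w\,dx$, which takes its values in $[0,M_1]$. From \eqref{b1}
and $\Delta w=w-u$ we get
\[
\tau\int_\Omega w\,\partial_t\beta(v)\,dx\ge\int_\Omega\beta(v)(w-u)\,dx
-\omega\|Q\|_1\ge-M_1-\omega\|Q\|_1 .
\]
By \eqref{b0}, $\A^{-1}\beta(v)\ge c_1$ with $c_1=c_1(\Omega)>0$. Hence
\eqref{key} gives
\[
\int_\Omega\beta(v)w_t\,dx=\int_\Omega z\,\A^{-1}\beta(v)\,dx
-\int_\Omega\beta(v)z\,dx\ge c_1\|z\|_1-M_1\max_{[v_*,M]}\gamma .
\]
Integrating these two inequalities in time and using \eqref{b2}, we obtain
\begin{equation}\label{b3}
\|Z\|_1\le C_M+\frac{C\omega}{M},
\end{equation}
where $C$ does not depend on $M$.

Now let $\varepsilon\in(0,1/6]$. Splitting $\A^{-1}=\int_0^\infty S(s)\,ds$ at
$s=\varepsilon$ and using \eqref{gauss} and \eqref{keyZ}, we have
\[
\|\A^{-1}Z\|_\infty\le\varepsilon\|Z\|_\infty+C_\varepsilon\|Z\|_1
\le\varepsilon\omega+\varepsilon\|\A^{-1}Z\|_\infty+C_\varepsilon\|Z\|_1 .
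\]
For $M=M(\varepsilon)$ large, \eqref{b3} then gives
$\|\A^{-1}Z\|_\infty\le3\varepsilon\omega+C_\varepsilon'$. By \eqref{key},
$w(t)\le w(t_1)+\A^{-1}Z$ for all $t\in[t_1,t_2]$, so that
$\omega\le2\|w(t_1)\|_\infty+2C'_\varepsilon$. It remains to take
$6\varepsilon\le\delta$.
\end{proof}

Taking $\delta=1$ and returning to \eqref{keyZ}, we arrive at the following bound.

\begin{corollary}\label{wb}
There is $C>0$, independent of $t_1$ and $t_2$, such that
$w(t_2)+Z\le2\|w(t_1)\|_\infty+C$ in $\Omega$. In particular, if $\Tm<\infty$, then
$w$ is bounded on $\Omega\times[0,\Tm)$.
\end{corollary}

\section{Global existence with oscillating motility}
The purpose of this section is to pass from $w$ to $v$.

\begin{proposition}\label{main}
Assume \eqref{A0} and one of \eqref{H1}--\eqref{H3}. For every $K>0$ there is
$v^*(K)>0$ with the following property: if $T\in(0,\Tm)$ and
\begin{equation}\label{K}
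w\le K\quad\text{in }\Omega\times[0,T],
\end{equation}
then $\|v(T)\|_\infty\le v^*(K)$. The number $v^*(K)$ does not depend on $T$.
\end{proposition}

Throughout the proof we assume \eqref{K} and fix $x_0\in\bar\Omega$. Constants may
depend on $K$, $\Omega$, $\tau$, $\gamma$ and the initial data, but never on $T$
or $x_0$. Since $u=\A w$, \eqref{sg} shows that, for $t\le T$ and $s>0$,
\begin{equation}\label{Su}
\|S(s)u(t)\|_\infty\le \frac{Ce^{-s/2}}s,\qquad
\|\nabla S(s)u(t)\|_\infty\le \frac C{s^{3/2}},\qquad
\|\A S(s)u(t)\|_\infty\le \frac C{s^2}.
\end{equation}

\subsection{The case (H1)}
We follow the signal through its averages
\[
G(\rho,t)=[S(\rho)v(t)](x_0),\qquad\rho\ge0,\quad 0\le t\le T .
\]
By \eqref{cp2}, they are monotone along a family of parallel lines:
\begin{equation}\label{mono}
\frac d{ds}G(\rho+s,t-\tau s)=-[S(\rho+s)u(t-\tau s)](x_0)\le0 .
\end{equation}
We begin with some scale-invariant estimates.

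\begin{lemma}\label{scale}
For $t\le T$, $\rho>0$ and $0<r\le1$,
\begin{gather}
G(\rho,t)\le C\big(1+\log_+(1/\rho)\big),\qquad
|\partial_\rho G(\rho,t)|\le C_0/\rho,\label{G}\\
\int_{D_r}(u+v)\,dx\le Cr^{N-2},\qquad
\|\nabla v\|_{L^{3/2}(D_r)}\le Cr^{2N/3-1}.\label{mor}
\end{gather}
\end{lemma}
\begin{proof}
To get \eqref{G}, apply $S(\rho)$ and $\A S(\rho)$ to \eqref{duh} and use
\eqref{sg} and \eqref{Su}. The first bound in \eqref{mor} follows from \eqref{r1}
with $\rho=r^2$, together with \eqref{Su} and \eqref{G}.

For $s\le r^2$, \eqref{gauss} and \eqref{gaussd} give
$|\nabla S(s)u|\le Cs^{-1/2}S(c_0^2s)u$. Hence
$\|\nabla S(s)u\|_{L^1(D_r)}\le Cs^{-1/2}r^{N-2}$ by \eqref{r1} and \eqref{Su}.
Interpolation with the $L^\infty$-bound in \eqref{Su} yields
$\|\nabla S(s)u\|_{L^{3/2}(D_r)}\le Cs^{-5/6}r^{2(N-2)/3}$. Therefore, by
\eqref{duh},
\[
\|\nabla v\|_{L^{3/2}(D_r)}\le Cr^{2(N-2)/3}\int_0^{r^2}s^{-5/6}ds
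+Cr^{2N/3}\Big(1+\int_{r^2}^\infty s^{-3/2}ds\Big)\le Cr^{2N/3-1}.\qedhere
\]
\end{proof}

Next we show that, at every time, $v$ is close to its average on a set of positive
density. The last part of the proof is De Giorgi's argument for intermediate level
sets \cite{DG}.

\begin{lemma}\label{band}
For each $\varepsilon>0$ there are $L_0\ge1$ and $\kappa_0,\rho_*>0$ such that, for
$0<\rho\le\rho_*$ and $t\le T$,
\[
\big|\{x\in D_{L_0\sqrt\rho}:\ |v(x,t)-e^\rho G(\rho,t)|<\varepsilon\}\big|
\ge\kappa_0\,\rho^{N/2}.
\]
\end{lemma}
\begin{proof}
Let $\rho\le1$, let $P$ be the probability measure $p_\rho(x_0,y)\,dy$, and put
$a=e^\rho G(\rho,t)=\int v(t)\,dP$. Write $v(t)=v_1+v_2$, where $v_2$ is the part
of the integral in \eqref{duh} with $s\le\rho$. By \eqref{Su},
$\|\nabla v_1\|_\infty\le C\rho^{-1/2}$. Thus
$|v_1(y)-v_1(x_0)|\le C|y-x_0|/\sqrt\rho$, and \eqref{gauss} gives
$\|v_1-v_1(x_0)\|_{L^{3/2}(P)}\le C$. Again by \eqref{Su},
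$\|S(s)u\|_{L^1(P)}\le C/\rho$ and $\|S(s)u\|_\infty\le C/s$, whence
$\|v_2\|_{L^{3/2}(P)}\le C\int_0^\rho\rho^{-2/3}s^{-1/3}ds\le C$. It follows that
$\|v-a\|_{L^{3/2}(P)}\le C$, and H\"older's inequality gives
\[
\varepsilon\le\int\big(\varepsilon\pm(v-a)\big)_+\,dP
\le C\,P\big(\{\pm(v-a)>-\varepsilon\}\big)^{1/3}.
\]
By the upper bound in \eqref{gauss}, there are therefore $L_0\ge1$ and $c>0$ such
that each of the sets $\{v>a-\varepsilon\}$ and $\{v<a+\varepsilon\}$ meets
$D=D_{L_0\sqrt\rho}$ in a set of Lebesgue measure at least $2c\rho^{N/2}$. Take
$\rho_*=(r_0/L_0)^2$.

Let $E=\{x\in D:|v-a|<\varepsilon\}$. If $|E|\ge c\rho^{N/2}$, we are done.
Otherwise $h=\max\{-\varepsilon,\min\{v-a,\varepsilon\}\}$ takes each of the values
$\pm\varepsilon$ on a subset of $D$ of measure at least $c\rho^{N/2}$. Then
\eqref{poin} and \eqref{mor} give
\[
\varepsilon c\rho^{N/2}\le\int_D|h-h_D|\,dx\le C\sqrt\rho\int_E|\nabla v|\,dx
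\le C\rho^{N/3}|E|^{1/3},
\]
and the claim follows in this case too.
\end{proof}

We now come to the retention of mass. Define
\[
m(\rho)=[S(\rho)R_\rho u(T)](x_0).
\]
By \eqref{r3} and \eqref{K},
\begin{equation}\label{budget}
\int_0^\infty m(\rho)\,\frac{d\rho}\rho\le w(x_0,T)\le K .
\end{equation}

\begin{lemma}\label{ret}
Given $\varepsilon,\kappa,\Gamma>0$ and $L\ge1$, there is $C>0$ with the following
property. Let $\sigma>4\varepsilon$ be such that $\gamma\le\Gamma$ on
$I=[\sigma-4\varepsilon,\sigma+4\varepsilon]$. Let $\rho=r^2$ with $0<2Lr\le r_0$,
let $0\le t_1\le T\le t_1+\tau\rho$, and suppose that
\begin{equation}\label{hyp}
\big|\{x\in D_{Lr}:\ |v(x,t)-\sigma|<3\varepsilon\}\big|\ge\kappa r^N
\quad\text{for all }t\in[t_1,T].
\end{equation}
Then $\rho\,[S(\rho)u(t_1)](x_0)\le C\,m(\rho)$. The constant $C$ does not depend
on $\sigma$, $\rho$ or $t_1$.
\end{lemma}
\begin{proof}
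Put $D=D_{2Lr}$. Let $\phi$ be a cut-off function supported in $B(x_0,2Lr)$, with
$0\le\phi\le1$, $\phi=1$ on $B(x_0,Lr)$ and $|\nabla\phi|\le C/r$.

\emph{Step 1: the energy of $v$ in the layer.} Set
$\mathcal E(t)=\int_\Omega\phi^2|\nabla v|^2\mathbf 1_I(v)\,dx$. We claim that
\begin{equation}\label{carl}
\int_{t_1}^T\mathcal E(t)\,dt\le Cr^N .
\end{equation}
By \eqref{mor}, $\int_D|\nabla v|\,dx\le Cr^{N-1}$, and so
$\int_D|v-v_D|\,dx\le Cr^N$. Together with \eqref{hyp} this gives
$|v_D-\sigma|\le C$, and hence $\int_D|v-\sigma|\,dx\le Cr^N$, on $[t_1,T]$. The
convex function $H(s)=\sqrt{1+(s-\sigma)^2}$ satisfies $|H'|\le1$, and
$H''\ge c(\varepsilon)>0$ on $I$. Testing \eqref{cp2} with $\phi^2H'(v)$ and using
\eqref{mor}, we get
\[
\tau\frac d{dt}\int_\Omega\phi^2H(v)\,dx+c\,\mathcal E(t)
\le\int_D\big(2|\nabla\phi||\nabla v|+u+v\big)\,dx\le Cr^{N-2}.
\]
Integration over $[t_1,T]$ proves \eqref{carl}.

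\emph{Step 2: a logarithmic estimate.} Let $W=R_\rho u>0$ and $g=\log W$. We have
\begin{equation}\label{W}
-\Delta W+(1+\rho^{-1})W=u,\qquad W_t=R_\rho\Delta z=(1+\rho^{-1})R_\rho z-z\ge-z .
\end{equation}
As in Moser's proof of the Harnack inequality \cite{Mo}, we test the first equation
with $\zeta^2/W$. Here $\zeta$ is a cut-off function supported in $B(x_0,4Lr)$ with
$\zeta=1$ on $D$ and $|\nabla\zeta|\le C/r$. This gives
\[
\int_\Omega\zeta^2\Big(\frac uW+|\nabla g|^2\Big)dx
=2\int_\Omega\zeta\nabla\zeta\cdot\nabla g\,dx+(1+\rho^{-1})\int_\Omega\zeta^2dx .
\]
By Young's inequality and \eqref{poin}, we have at every time
\begin{equation}\label{log}
\int_D\Big(\frac uW+|\nabla g|^2\Big)dx\le Cr^{N-2},\qquad
\int_D|g-g_D|\,dx\le Cr^N .
\end{equation}
We can thus fix a constant $J>1$ such that
\begin{equation}\label{cheb}
\big|\{x\in D:\ |g(x,t)-g_D(t)|>J-1\}\big|\le\tfrac14\kappa r^N,
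\qquad t\in[t_1,T].
\end{equation}

\emph{Step 3: the mean $g_D$ cannot decrease much.} Choose a smooth function
$\beta$ supported in $I$, with $0\le\beta\le1$, $\beta=1$ on
$[\sigma-3\varepsilon,\sigma+3\varepsilon]$ and
$|\beta'|+|\beta''|\le C(\varepsilon)$. Fix a smooth non-decreasing function $F$
with $F=0$ on $(-\infty,-1]$ and $F=1$ on $[1,\infty)$. For $a\in\mathbb{R}$ let
\[
Y_a(t)=\int_\Omega\phi^2\beta(v)F(g-a)\,dx .
\]
Below, $F$ and $F'$ are evaluated at $g-a$. Since $\beta(v)z\le\Gamma u$, we infer
from \eqref{W} and \eqref{log} that
\[
\int_\Omega\phi^2\beta(v)F'g_t\,dx\ge-C\Gamma\int_D\frac uW\,dx\ge-Cr^{N-2}.
\]
By \eqref{cp2}, Young's inequality, \eqref{mor} and \eqref{log},
\begin{align*}
\tau\int_\Omega\phi^2F\,\partial_t\beta(v)\,dx
&=\int_\Omega\phi^2F\big(\beta'(v)(u-v)-\beta''(v)|\nabla v|^2\big)dx\\
&\quad-\int_\Omega\beta'(v)\nabla v\cdot
\big(2F\phi\nabla\phi+\phi^2F'\nabla g\big)dx\\
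&\ge-Cr^{N-2}-C\mathcal E(t).
\end{align*}
Thus $Y_a'\ge-h$, where $h=C(r^{N-2}+\mathcal E)$ does not depend on $a$. By
\eqref{carl}, $\int_{t_1}^Th\,dt\le Cr^N$.

By \eqref{hyp} and \eqref{cheb}, $Y_a(t)\ge\frac34\kappa r^N$ whenever
$g_D(t)=a+J$, and $Y_a(t)\le\frac14\kappa r^N$ whenever $g_D(t)=a-J$. Consequently
$\int h\,dt\ge\frac12\kappa r^N$ on any subinterval of $[t_1,T]$ over which $g_D$
drops by $2J$. If $g_D(T)\le g_D(t_1)-2nJ$, then by continuity there are $n$
non-overlapping subintervals of this kind, and so $n\le C$. We conclude that
\[
g_D(t_1)\le g_D(T)+C .
\]

Finally, we use \eqref{r2}, the last inequality, Jensen's inequality and \eqref{r1},
in this order:
\[
\rho\,[S(\rho)u(t_1)](x_0)\le C\inf_DW(t_1)\le Ce^{g_D(t_1)}\le Ce^{g_D(T)}
\le\frac C{|D|}\int_DW(T)\,dx\le Cm(\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} under \eqref{H1}]
Put $\varepsilon=\eta/8$. There is $\Gamma>0$ such that $\gamma\le\Gamma$ on
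$[\sigma-4\varepsilon,\sigma+4\varepsilon]$ for arbitrarily large values of
$\sigma$, which we call admissible. We first show that each large admissible
$\sigma<v(x_0,T)$ accounts for a fixed part of the integral in \eqref{budget}.

Let $\sigma>\|v_0\|_\infty+4\varepsilon$ be such a level. Since $G(0,T)>\sigma$ and
$G(\rho,T)\to0$ as $\rho\to\infty$, there is a largest $\rho_0=\rho_0(\sigma)>0$
with $G(\rho_0,T)=\sigma$, and
\begin{equation}\label{last}
G(\rho,T)\le\sigma\qquad\text{for all }\rho\ge\rho_0 .
\end{equation}
By \eqref{mono}, the function $V(s)=G(\rho_0+s,T-\tau s)$ is non-increasing, with
$V(0)=\sigma$ and $V(T/\tau)\le\|v_0\|_\infty$. Choose $s_0$ with
$V(s_0)=\sigma-\varepsilon$, and let $\rho_1=\rho_1(\sigma)=\rho_0+s_0$. By
\eqref{G}, $\sigma-\varepsilon\le C(1+\log_+(1/\rho_1))$. Hence $\rho_1$ is as small
as we wish once $\sigma\ge\sigma_*$, where $\sigma_*$ does not depend on $x_0$ or
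$T$.

Fix $s\in[0,s_0]$ and put $\rho=\rho_0+s$ and $t_1=T-\tau s$. We verify
\eqref{hyp}. Let $\theta=\min\{1,\varepsilon/C_0\}$, with $C_0$ from \eqref{G}. For
$t=T-\tau s'\in[t_1,T]$, set
\[
\rho'=\rho_0+\theta\rho+s'\in[\theta\rho,2\rho].
\]
The point $(\rho',t)$ lies on the segment joining $(\rho_0+\theta\rho,T)$ to
$((1+\theta)\rho,t_1)$. Thus \eqref{last}, \eqref{mono} and \eqref{G} give
\[
\sigma\ge G(\rho_0+\theta\rho,T)\ge G(\rho',t)\ge G((1+\theta)\rho,t_1)
\ge V(s)-C_0\theta\ge\sigma-2\varepsilon .
\]
If $\sigma_*$ is large, then $\rho'\le2\rho_1$ is so small that
$(e^{\rho'}-1)G(\rho',t)\le\varepsilon$, by \eqref{G}. Hence
$|e^{\rho'}G(\rho',t)-\sigma|\le2\varepsilon$. Lemma \ref{band}, applied at the
scale $\rho'$, now yields \eqref{hyp} with $r=\sqrt\rho$, $L=2L_0$ and
$\kappa=\kappa_0\theta^{N/2}$.

Lemma \ref{ret} therefore applies for every $s\in[0,s_0]$. With \eqref{mono} it
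gives
\begin{equation}\label{cost}
\varepsilon=V(0)-V(s_0)=\int_0^{s_0}[S(\rho_0+s)u(T-\tau s)](x_0)\,ds
\le C_1\int_{\rho_0(\sigma)}^{\rho_1(\sigma)}m(\rho)\,\frac{d\rho}\rho ,
\end{equation}
where $C_1$ does not depend on $\sigma$.

Next we check that well-separated levels use disjoint ranges of scales. Since
$s_0\le\rho_1$, \eqref{mono} and \eqref{G} give
\[
G(\rho_1,T)\ge G(\rho_1+s_0,T-\tau s_0)\ge V(s_0)-C_0=\sigma-\varepsilon-C_0 .
\]
By \eqref{last}, this forces $\rho_1(\sigma)<\rho_0(\sigma')$ whenever
$\sigma_*\le\sigma'<\sigma-\varepsilon-C_0$.

Now choose admissible levels $\sigma_*\le\sigma_1<\sigma_2<\cdots$ with
$\sigma_{j+1}-\sigma_j>\varepsilon+C_0$, independently of $x_0$ and $T$. If
$v(x_0,T)>\sigma_n$, then the intervals $[\rho_0(\sigma_j),\rho_1(\sigma_j)]$,
$1\le j\le n$, are pairwise disjoint. Adding the inequalities \eqref{cost} and using
\eqref{budget}, we obtain $n\varepsilon\le C_1K$. Hence $v^*(K)=\sigma_n$ has the
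required property for any $n>C_1K/\varepsilon$.
\end{proof}

\subsection{The case (H2)}
Here one interval of large motility acts as a barrier. The argument is a localized
form of the comparisons in \cite[Lemma 3.1]{XJ} and \cite[Section 4]{JL24}.

\begin{proof}[Proof of Proposition \ref{main} under \eqref{H2}]
Let $U(t)=\int_0^te^{-(t-s)/\tau}z(s)\,ds$. Splitting the integral into intervals of
length at most one, we see from Corollary \ref{wb} and \eqref{K} that
$0\le U\le U^*$ on $[0,T]$, with $U^*>0$ independent of $T$. Moreover,
$\tau U_t+U=\tau z$, and
\[
\Delta U=\int_0^te^{-(t-s)/\tau}u_t(s)\,ds
=u-e^{-t/\tau}u_0-\frac1\tau\int_0^te^{-(t-s)/\tau}u(s)\,ds\le u .
\]
With $\mathcal L=\tau\partial_t+\A$, this gives
$\mathcal LU\ge(\tau\gamma(v)-1)u$.

The supremum in \eqref{H2} remains infinite if we require
$a\ge a_0:=1+\|v_0\|_\infty$. Indeed, if $a<a_0$, then
$\min_{[a,b]}\gamma\le\max_{[1,a_0]}\gamma$, so removing $[a,a_0)$ from the interval
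lowers the product by at most a fixed amount. We may thus choose $b>a\ge a_0$ such
that
\[
q:=\tau\min_{[a,b]}\gamma-1>0,\qquad (b-a)q\ge U^* .
\]
The function $h=v-U/q$ satisfies $h(0)<a$ and $\nabla h\cdot\nu=0$ on
$\partial\Omega$. Suppose that it first reaches the value $a$ at $(x_1,t_1)$, with
$t_1\le T$. At this point $h_t\ge0$ and $\Delta h\le0$. The latter holds also if
$x_1\in\partial\Omega$, because $\nabla h(x_1,t_1)=0$ and
$h(t_1)\in C^2(\bar\Omega)$. Thus $\mathcal Lh\ge a>0$ there. On the other hand,
$v=a+U/q\in[a,b]$ at the same point, so that
\[
\mathcal Lh\le u-\frac{\tau\gamma(v)-1}{q}\,u\le0 .
\]
This contradiction shows that $h<a$, and hence $v\le b$, on $[0,T]$.
\end{proof}

\subsection{The case (H3)}
The idea is to apply condition (a) of \eqref{known} to a fictitious signal with a
much shorter relaxation time, and then to compare heat kernels.

\begin{lemma}\label{lin}
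Let $\Gamma\ge1$ and suppose that $\gamma(v)\le\Gamma$ in $\Omega\times[0,T]$. Then,
with $C=C(\Omega,\tau)$,
\begin{equation}\label{linear}
v(T)\le\|v_0\|_\infty+C\,\Gamma^{(N-2)/2}w(T)
+\int_{1/\Gamma}^\infty\sup_{t\le T}\|S(s)u(t)\|_\infty\,ds\quad\text{in }\Omega .
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda=(2\tau+c_0^2)\Gamma$. By \eqref{key}, $w_t\ge-\Gamma u$, and so
\[
\frac d{ds}\,S(\lambda s)w(T-\tau s)=-S(\lambda s)(\lambda u+\tau w_t)(T-\tau s)
\le-\frac\lambda2\,S(\lambda s)u(T-\tau s).
\]
Hence $\int_0^{T/\tau}S(\lambda s)u(T-\tau s)\,ds\le2w(T)/\lambda$. For
$s\le1/\Gamma$ and $f\ge0$, \eqref{gauss} gives
$S(s)f\le C\Gamma^{N/2}S(\lambda s)f$. We obtain \eqref{linear} by splitting the
integral in \eqref{duh} at $s=1/\Gamma$.
\end{proof}

\begin{remark}
Lemma \ref{lin} does not use \eqref{K}. The integral in \eqref{linear} is at most
$C(\Gamma)\|u_0\|_1$, and $w\ge c\|u_0\|_1$. Thus $v\le Bw$ with a time-independent
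constant $B$ whenever $\limsup_{s\to\infty}\gamma(s)<\infty$. This control was
obtained in \cite[Corollary 3.1]{XJ} under condition (a) of \eqref{known}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{main} under \eqref{H3}]
The integral in \eqref{linear} is at most $C(1+\log\Gamma)$ by \eqref{Su}. If $N=1$,
it is at most $C$ by \eqref{gauss} and the conservation of mass. If $N=2$, then
\eqref{r2} and \eqref{r1} give $s\,S(s)u\le C\,S(\rho)R_\rho u$ for $s\le\rho\le1$.
We integrate this against $d\rho/\rho$ over $(s,1)$ and use \eqref{r3}, \eqref{K}
and \eqref{Su} to find
\[
\|S(s)u(t)\|_\infty\le\frac C{s\log(e/s)},\qquad 0<s\le1 .
\]
The integral is then at most $C(1+\log\log(e\Gamma))$. In every dimension we
conclude that $\|v(T)\|_\infty\le C\Theta_N(\Gamma)$, with $C$ independent of
$\Gamma$.

Suppose that $\|v(t)\|_\infty$ reaches a level $\sigma>1+\|v_0\|_\infty$ in $[0,T]$.
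We apply the last bound at the first such time, with
$\Gamma=1+\max_{[v_*,\sigma]}\gamma\le C+\max_{[1,\sigma]}\gamma$. It gives
$\sigma\le C\,\Theta_N(\max_{[1,\sigma]}\gamma)$, where $C$ does not depend on
$\sigma$ or $T$. By \eqref{H3}, this inequality fails for some large $\sigma$, which
we take as $v^*(K)$.
\end{proof}

\subsection{Proof of global existence}
\begin{proof}[Proof of Theorem \ref{TH1}]
Suppose that $\Tm<\infty$. By Corollary \ref{wb}, \eqref{K} holds with a single $K$
for all $T<\Tm$. Proposition \ref{main} shows that $v$ is bounded on
$\Omega\times[0,\Tm)$, and this contradicts Lemma \ref{cont}. Uniqueness and
regularity are part of Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Condition (i) implies \eqref{H1}, and (iii) implies \eqref{H3}. It remains to show
that (ii) fails if both \eqref{H1} and \eqref{H2} fail.

Since \eqref{H2} fails, there is $B>0$ such that, for each integer $k\ge1$, every
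closed interval of length $1/k$ in $[1,\infty)$ contains a point where
$\gamma\le Bk$. Fix $n\ge2$. Since \eqref{H1} fails, for all large $s$ every closed
subinterval of $[s,s+1]$ of length $1/n$ contains a point where $\gamma>Bn$. For
$k<n$, divide $[s,s+1]$ into $k$ equal parts. In the interior of each part, $\gamma$
takes every value in $(Bk,B(k+1))$. The area formula then gives
\[
\int_s^{s+1}\frac{|\gamma'(\xi)|}{1+\gamma(\xi)^2}\,d\xi
\ge\sum_{k=1}^{n-1}k\int_{Bk}^{B(k+1)}\frac{dy}{1+y^2}
\]
for all large $s$. The right-hand side tends to infinity with $n$, so (ii) fails.
\end{proof}

\section{Uniform-in-time boundedness with motility bounded from below}
The bound in Proposition \ref{main} depends on time only through $K$. Hence only the
estimate for $w$ needs to be improved.

\begin{lemma}\label{wu}
If $\gamma$ satisfies \eqref{A0} and $\liminf_{s\to\infty}\gamma(s)>0$, then $w$ is
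bounded on $\Omega\times[0,\Tm)$.
\end{lemma}
\begin{proof}
Let $\gamma_*=\inf_{[v_*,\infty)}\gamma>0$. Then $z\ge\gamma_*\A w$, and \eqref{key}
gives $w_t+\gamma_*\A w\le\A^{-1}z$. Note that $S(s)\A^{-1}f\le\A^{-1}f$ for
$f\ge0$. By Duhamel's formula and Lemma \ref{LZ}, whenever $t+1<\Tm$,
\[
w(t+1)\le S(\gamma_*)w(t)+\A^{-1}\int_t^{t+1}z(s)\,ds
\le(e^{-\gamma_*}+\delta)\|w(t)\|_\infty+C_\delta .
\]
Choosing $\delta<1-e^{-\gamma_*}$, we see that $\|w\|_\infty$ is bounded at the
integer times. Corollary \ref{wb} covers the times in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
By Lemma \ref{wu}, \eqref{K} holds with a single $K$ for all $T>0$. Proposition
\ref{main} bounds $v$ on $\Omega\times[0,\infty)$, and Lemma \ref{cont} gives
\eqref{ubd}.
\end{proof}

\end{document}
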